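\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\DeclareSymbolFont{script}{U}{eus}{m}{n}
\DeclareMathSymbol{\Wedge}{0}{script}{"5E}

\newcommand{\cK}{{\mathcal{K}}}
\newcommand{\cC}{{\mathcal{C}}}
\newcommand{\cL}{{\mathcal{L}}}
\newcommand{\cR}{{\mathcal{R}}}
\newcommand{\col}[2]{\left[\!\begin{array}{c}#1\\ #2\end{array}\!\right]}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[The Calabi operator]
{A short proof of exactness for the Calabi operator\\
on Riemannian locally symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Costanza, Eastwood, Leistner, and McMillan showed that a quotient of the Calabi
operator locally cuts out the range of the Killing operator on a Riemannian
locally symmetric space, except when the space has both a flat and a Hermitian
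factor.  We give a short proof of their theorem.  The obstruction to exactness
obeys the second Bianchi identity, which splits into two parts, and comparing
their traces disposes of all the curved factors at once.  Flat factors need one
further observation about matrices.  No information about the eigenvalues of
the curvature operator is required.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}\label{introduction}
Let $M$ be a Riemannian manifold with Levi-Civita connection~$\nabla_a$.  We
are concerned with the local range of the {\em Killing operator\/}
$$\textstyle\cK:\Wedge^1\to\bigodot^2\!\Wedge^1,\qquad
\sigma_a\longmapsto\nabla_{(a}\sigma_{b)}.$$
Indices are abstract~\cite{PR}, with round and square brackets for symmetric
and skew parts.  Our curvature conventions are
$(\nabla_a\nabla_b-\nabla_b\nabla_a)v^c=R_{ab}{}^c{}_dv^d$ and
$R_{bd}=R_{ab}{}^a{}_d$.  Write $\boxplus$ for the bundle of tensors with the
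symmetries of~$R_{abcd}$.  The {\em Calabi operator\/}
$\cC:\bigodot^2\!\Wedge^1\to\boxplus$ sends $h_{ab}$ to
\begin{equation}\label{calabi}
\nabla_{(a}\nabla_{c)}h_{bd}-\nabla_{(b}\nabla_{c)}h_{ad}
-\nabla_{(a}\nabla_{d)}h_{bc}+\nabla_{(b}\nabla_{d)}h_{ac}
-R_{ab}{}^e{}_{[c}h_{d]e}-R_{cd}{}^e{}_{[a}h_{b]e}.
\end{equation}
In constant curvature its kernel is locally the range of~$\cK$, by a theorem of
Calabi~\cite{C}.

{From} now on $M$ is locally symmetric: $\nabla_aR_{bcde}=0$.  Gasqui and
Goldschmidt~\cite{GG} described the range of $\cK$ in this setting by a third
order operator.  Costanza, Eastwood, Leistner, and McMillan~\cite{CELM} instead
introduced the homomorphism
\begin{equation}\label{key_hom}
\cR:\Wedge^2\to\boxplus,\qquad
\cR(\mu)_{abcd}=2R_{ab}{}^e{}_{[c}\mu_{d]e}+2R_{cd}{}^e{}_{[a}\mu_{b]e},
\end{equation}
and the second order operator $\cL$ obtained by taking $\cC$ modulo the range
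of~$\cR$.  This gives a complex
\begin{equation}\label{key_complex}
\textstyle\Wedge^1\xrightarrow{\,\cK\,}\bigodot^2\!\Wedge^1
\xrightarrow{\,\cL\,}\boxplus/\cR(\Wedge^2).
\end{equation}
Our purpose is to give a simpler proof of their main result.

\begin{thm}[{\cite[Theorem~1]{CELM}}]\label{main_thm}
Let $M$ be a Riemannian locally symmetric space, written locally as a product
of irreducible factors.  The complex \eqref{key_complex} fails to be locally
exact if there is both a flat factor and a Hermitian factor.  In every other
case it is locally exact.
\end{thm}

Here an irreducible factor is {\em Hermitian\/} if it carries a non-zero
parallel $2$-form.  We need only the following textbook facts about the
decomposition~\cite{Besse,H,KN}.  Let $V$ be a tangent space, identify
$2$-forms with skew endomorphisms of~$V$, and let $H\subseteq\Wedge^2$ be the
span of the endomorphisms $R(x,y)=x^ay^bR_{ab}{}^c{}_d$.  As the curvature is
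parallel, $H$ is the holonomy Lie algebra.  There are orthogonal decompositions
$$V=V_0\oplus V_1\oplus\cdots\oplus V_k\quad\mbox{and}\quad
H=H_1\oplus\cdots\oplus H_k,$$
where $V_0$ is tangent to the product of all the flat factors and, for
$j\geq1$, the following hold.
\begin{itemize}
\item $H_j$ is a non-zero subalgebra of $\Wedge^2V_j$ acting irreducibly
on~$V_j$.  In particular, $V_0$ is the common kernel of the elements of~$H$.
\item The $j$th factor is Hermitian if and only if some non-zero element of
$\Wedge^2V_j$ commutes with~$H_j$.
\item On $V_j$ the Ricci tensor is a non-zero multiple of the metric.
\end{itemize}
(To recall why the multiple is non-zero: the Killing form $B$ of Cartan's Lie
algebra $H_j\oplus V_j$ is negative definite on $H_j=[V_j,V_j]$, equals
$-2R_{ab}$ on~$V_j$, and satisfies $B(A,[x,y])=B(Ax,y)$.)

We begin, as in~\cite{CELM}, with the prolongation connection of
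Kostant~\cite{Kostant} and Geroch~\cite{Geroch}.  The material of
\S\ref{prolongation} comes from~\cite[\S\S1--2]{CELM}, and passing to a closed
form is a device from its Lorentzian sequel~\cite{CELM2} (see
also~\cite{Costanza}).  We include the proofs.  The outcome is a pointwise
linear equation, which has two components.

The argument in~\cite{CELM} uses the trace of one component.  It then needs
sharp bounds for the eigenvalues of the curvature operator on $2$-forms,
including the case of equality.  Flat factors are handled separately, by
decomposing $\cC$ on $M\times{\mathbb{R}}^p$, a second eigenvalue argument, and
two integrations along fibres.  The simplification here is to trace the
{\em other\/} component as well.  The two traces place one tensor in two
orthogonal subspaces, and this replaces the eigenvalue bounds
(\S\ref{no_flat}).  The same two components reduce flat factors to a short
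lemma on matrices (\S\ref{flat}).  For the failure of exactness we use the
example from~\cite{CELM}.

The pointwise equation has an earlier history.  Tricerri and
Vanhecke~\cite{TV} proved that a manifold having at each point the curvature
tensor of a fixed irreducible symmetric space is locally symmetric.  In
studying the conformal analogue, Nikolayevsky~\cite{N1,N2} was led to our
equation with an extra term.  In~\cite{N1} he solves it for compact simple Lie
groups by means of root systems.  His first steps, making the unknown
orthogonal to $H$ and projecting the equation onto~$H$, are also ours.  None of
the results of these articles is used below.

\section{The prolongation connection}\label{prolongation}
We shall twice use the following familiar fact.
\begin{lemma}\label{braid}
If $Y_{abc}=Y_{a[bc]}$ and $Y_{[ab]c}=0$, then $Y_{abc}=0$.
\end{lemma}
\begin{proof}
$Y_{abc}=Y_{bac}=-Y_{bca}=-Y_{cba}=Y_{cab}=Y_{acb}=-Y_{abc}$.
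\end{proof}

In terms of endomorphisms, (\ref{key_hom}) reads
\begin{equation}\label{action}
\cR(\mu)(x,y)=[R(x,y),\mu]+R(\mu x,y)+R(x,\mu y),
\end{equation}
so $-\cR(\mu)$ is the natural action of $\mu$ on the curvature tensor.  Since
$\cR$ is parallel, it has constant rank and $K\equiv\ker\cR$ is a parallel
subbundle of~$\Wedge^2$.  The Ricci identity applied to the parallel tensor
$R_{abcd}$ gives $H\subseteq K$, and (\ref{action}) gives
$\Wedge^2V_0\subseteq K$.

The {\em prolongation connection\/} on $E\equiv\Wedge^1\oplus\Wedge^2$ is
$$D_b\col{\sigma_c}{\mu_{cd}}
=\col{\nabla_b\sigma_c-\mu_{bc}}{\nabla_b\mu_{cd}-R_{cd}{}^e{}_b\sigma_e}.$$
Its exterior derivative $(D^\wedge\Psi)_{ab}=D_a\Psi_b-D_b\Psi_a$ on $E$-valued
$1$-forms is
\begin{equation}\label{exterior}
D^\wedge\col{\psi_{bc}}{X_{bcd}}
=\col{2\nabla_{[a}\psi_{b]c}+2X_{[ab]c}}
{2\nabla_{[a}X_{b]cd}-2R_{cd}{}^e{}_{[a}\psi_{b]e}}.
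\end{equation}
We need two instances of this formula, namely
\begin{equation}\label{two_instances}
D^\wedge D\col{\sigma}{\mu}=\col{0}{\cR(\mu)}\quad\mbox{and}\quad
D^\wedge\widehat h=\col{0}{\cC h},\quad\mbox{where}\enskip
\widehat h\equiv\col{h_{bc}}{2\nabla_{[c}h_{d]b}}
\end{equation}
for $h_{bc}$ symmetric.  In the first instance, the top line of
(\ref{exterior}) is $-3R_{[ab}{}^e{}_{c]}\sigma_e=0$.  In the bottom line the
terms in $\sigma$ cancel, leaving
$2\nabla_{[a}\nabla_{b]}\mu_{cd}+2R_{cd}{}^e{}_{[a}\mu_{b]e}=\cR(\mu)_{abcd}$.
In the second instance, the top line cancels directly and the bottom line is
$$\nabla_a\nabla_ch_{bd}-\nabla_b\nabla_ch_{ad}-\nabla_a\nabla_dh_{bc}
+\nabla_b\nabla_dh_{ac}-2R_{cd}{}^e{}_{[a}h_{b]e}.$$
By the Ricci identity and $R_{[abc]d}=0$, the skew parts of the four second
derivatives contribute
$-R_{ab}{}^e{}_{[c}h_{d]e}+R_{cd}{}^e{}_{[a}h_{b]e}$, and we
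obtain~(\ref{calabi}).

Suppose that $h=\cK\sigma$ and put $\nu_{bc}=\nabla_{[b}\sigma_{c]}$.  Then
$\widehat h-D(\sigma,\nu)$ has the form $(0,Y_{bcd})$.  Comparing
(\ref{exterior}) with (\ref{two_instances}) gives $Y_{[ab]c}=0$, so $Y=0$ by
Lemma~\ref{braid}.  Thus
\begin{equation}\label{range}
h=\cK\sigma\quad\Longrightarrow\quad\widehat h=D(\sigma,\nu)
\quad\Longrightarrow\quad\cC h=\cR(\nu),
\end{equation}
which confirms that (\ref{key_complex}) is a complex.

Now $\cL h=0$ means that $\cC h=\cR(\mu)$ for some smooth $2$-form~$\mu$.  By
(\ref{two_instances}), this equation says exactly that
\begin{equation}\label{Psi}
\Psi\equiv\widehat h-D\col{0}{\mu}=\col{h_{bc}+\mu_{bc}}{X_{bcd}},
\quad\mbox{where}\enskip X_{bcd}\equiv2\nabla_{[c}h_{d]b}-\nabla_b\mu_{cd},
\end{equation}
satisfies $D^\wedge\Psi=0$.  We regard $X_{bcd}$ as a $1$-form $X_b$ with
values in~$\Wedge^2$.

\begin{prop}\label{reduction}
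Suppose $\cC h=\cR(\mu)$ and define $X$ by~\eqref{Psi}.  Then
\begin{equation}\label{bianchi}
\cR(X_a)_{bcde}+\cR(X_b)_{cade}+\cR(X_c)_{abde}=0.
\end{equation}
Moreover, $h$ is locally in the range of $\cK$ if and only if $X$ is a section
of $\Wedge^1\otimes K$.
\end{prop}
\begin{proof}
For any connection, the square of the exterior derivative is exterior
multiplication by the curvature.  Since $D^\wedge\Psi=0$ and the curvature of
$D$ is given by (\ref{two_instances}), we obtain~(\ref{bianchi}).

The subbundle $F\equiv\Wedge^1\oplus K$ is preserved by~$D$, because $K$ is
parallel and contains~$H$.  It is flat by~(\ref{two_instances}).  If $X$ has
values in~$K$, then $\Psi$ is a closed $1$-form with values in~$F$.  By the
Poincar\'e Lemma in a parallel frame, locally $\Psi=D(\sigma,\lambda)$.  The
symmetric part of the top line of this equation is $h=\cK\sigma$.  Conversely,
if $h=\cK\sigma$, then (\ref{range}) gives $\Psi=D(\sigma,\nu-\mu)$ and
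$\cR(\nu-\mu)=0$.  Hence $\Psi$ has values in $F$ and $X$ has values in~$K$.
\end{proof}

Equation (\ref{bianchi}) is pointwise and does not involve the $K$-component
of~$X$.  To prove that (\ref{key_complex}) is locally exact, it is therefore
enough to show that, at each point,
\begin{equation}\label{goal}
\mbox{every solution $X\in\Wedge^1\otimes K^\perp$ of (\ref{bianchi}) is zero.}
\end{equation}

\section{The case with no flat factor}\label{no_flat}
Let $X\in\Wedge^1\otimes K^\perp$ be a solution of~(\ref{bianchi}).  For the
moment we place no restriction on the factors of~$M$.  Set
$$U_{abcde}\equiv[R_{bc},X_a]_{de}
=R_{bc}{}^f{}_dX_{aef}-R_{bc}{}^f{}_eX_{adf},
\quad\mbox{so that}\quad\cR(X_a)_{bcde}=U_{abcde}+U_{adebc}.$$
In the indices $bc$, the tensor $U_{abcde}$ lies in~$H$.  In the indices $de$
it lies in~$H^\perp$, because $X_a\in K^\perp\subseteq H^\perp$ and
$[H,H^\perp]\subseteq H^\perp$.  Separating the components of (\ref{bianchi})
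in the indices~$de$, we obtain two equations:
\begin{align}
U_{abcde}+U_{bcade}+U_{cabde}&=0,\label{first}\\
U_{adebc}+U_{bdeca}+U_{cdeab}&=0.\label{second}
\end{align}

\begin{lemma}\label{two_traces}
Every solution $X\in\Wedge^1\otimes K^\perp$ of \eqref{bianchi} satisfies
$R_b{}^cR_e{}^fX_{acf}=0$.
\end{lemma}
\begin{proof}
Since $R_{[abc]d}=0$ and $X_a$ is orthogonal to~$H$, we have
$R^d{}_c{}^f{}_eX_{adf}=\frac12R^{df}{}_{ce}X_{adf}=0$.  Therefore
$$g^{bd}U_{abcde}=R_c{}^fX_{afe}.$$
Using this to trace (\ref{first}) and (\ref{second}) over $cd$, we find
\begin{align}
R_b{}^fX_{afe}-R_a{}^fX_{bfe}&=U^d{}_{abde},
&&\mbox{which lies in $H$ in the indices $ab$},\label{trace1}\\
R_e{}^f(X_{abf}-X_{baf})&=-U^d{}_{deab},
&&\mbox{which lies in $H^\perp$ in the indices $ab$}.\label{trace2}
\end{align}
Put $Z_{abe}\equiv R_b{}^cR_e{}^fX_{acf}$, which is skew in~$be$.  By
(\ref{trace1}), the tensor $Z_{[ab]e}$ lies in $H$ in the indices~$ab$.  On the
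other hand, if $A^{ab}$ lies in~$H$ then so does $A^{ab}R_b{}^c$, since the
Ricci tensor acts as a scalar on each~$V_j$.  Hence, by~(\ref{trace2}),
$$A^{ab}Z_{abe}=(A^{ab}R_b{}^c)R_e{}^fX_{acf}=0.$$
Thus $Z_{[ab]e}$ also lies in $H^\perp$ in the indices~$ab$.  So it vanishes,
and $Z=0$ by Lemma~\ref{braid}.
\end{proof}

If $M$ has no flat factor, then the Ricci tensor is invertible and
Lemma~\ref{two_traces} gives~(\ref{goal}).  This proves Theorem~\ref{main_thm}
for all such spaces, whether irreducible or not.

\section{Products with a flat factor}\label{flat}
The Hermitian factors are detected by the following lemma.  Its hypothesis on
$\phi$ is the equation $R_{cd}{}^e{}_{[a}\phi_{b]e}=0$, which is analysed by
means of eigenvalues in the proof of \cite[Lemma~4]{CELM}.

\begin{lemma}\label{matrices}
Suppose that the $j$th factor is neither flat nor Hermitian.  If $\phi$ is an
endomorphism of $V_j$ such that $A\phi$ is symmetric for all $A\in H_j$, then
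$\phi=0$.
\end{lemma}
\begin{proof}
Write $\|N\|^2=\tr(N^tN)$ and let $A_i$ be an orthonormal basis of~$H_j$.  The
Casimir operator $\sum A_i^2$ is symmetric and commutes with~$H_j$, so it is a
scalar by irreducibility.  This gives the first equality, and the symmetry of
$A_i\phi$ the second, in
$$\textstyle\sum\|\phi A_i\|^2=\sum\|A_i\phi\|^2
=\sum\tr(A_i\phi A_i\phi)=\sum\tr\big((\phi A_i)^2\big).$$
As $\|N\|^2-\tr(N^2)=\frac12\|N-N^t\|^2$, each $\phi A_i$ is symmetric too.
Thus, for all $A\in H_j$,
$$A\phi=-\phi^tA\quad\mbox{and}\quad A\phi^t=-\phi A.$$
Subtracting shows that $\phi-\phi^t$ commutes with~$H_j$, and so it vanishes
because the factor is not Hermitian.  Therefore $\phi$ anticommutes with~$H_j$,
and hence commutes with $[H_j,H_j]$.  But $[H_j,H_j]=H_j$, since an element of
$H_j$ orthogonal to all commutators commutes with $H_j$ and so is zero.  Thus
$\phi$ both commutes and anticommutes with~$H_j$.  It follows that $A\phi=0$
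for all $A\in H_j$, whence $\phi=0$.
\end{proof}

\begin{prop}\label{exact}
If $M$ has no Hermitian factor, then \eqref{key_complex} is locally exact.
\end{prop}
\begin{proof}
We verify~(\ref{goal}).  Let $X\in\Wedge^1\otimes K^\perp$
solve~(\ref{bianchi}), write $X_x$ for the skew endomorphism $x^aX_a$, and fix
$v\in V_0$.  Recall that $H$ annihilates~$v$.

Contracting (\ref{first}) with $v^a$ leaves $v^aU_{abcde}=0$.  Hence
$\cR(X_v)=0$ and so $X_v=0$.  Contracting (\ref{second}) with $v^c$ now leaves
$$(R_{de}X_av)_b=(R_{de}X_bv)_a.$$
In other words, if we define $\phi:V\to V$ by $\phi x=X_xv$, then $A\phi$ is
symmetric for all $A\in H$.  For $A\in H_j$, the symmetric endomorphism $A\phi$
has range in $V_j$ and so vanishes on~$V_j^\perp$.  It also vanishes on~$V_j$,
by Lemma~\ref{matrices} applied to the $V_j\to V_j$ block of~$\phi$.  Thus
$A\phi=0$ for all $A\in H$, which means that $X_xv\in V_0$.

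We have shown that $X_x$ preserves~$V_0$.  Being skew, it also
preserves~$V_0^\perp$, where it vanishes by Lemma~\ref{two_traces}.  Therefore
$X_x\in\Wedge^2V_0\subseteq K$, and so $X_x=0$.
\end{proof}

It remains to treat the exceptional case, for which we take the tensor $h_{ab}$
from \cite[Proposition~4]{CELM}.

\begin{prop}\label{not_exact}
If $M$ has a flat factor and a Hermitian factor, then \eqref{key_complex} is
not locally exact.
\end{prop}
\begin{proof}
Pull back a parallel unit $1$-form $v_a$ from the flat factor and a non-zero
parallel $2$-form $J_{ab}$ from the Hermitian factor.  Locally, choose
$\alpha_a$ with $\nabla_{[a}\alpha_{b]}=J_{ab}$, and put
$$h_{bc}=2\alpha_{(b}v_{c)}\quad\mbox{and}\quad\mu_{bc}=2\alpha_{[b}v_{c]}.$$
The two components of (\ref{Psi}) are then
$$h_{bc}+\mu_{bc}=2\alpha_bv_c\quad\mbox{and}\quad
X_{bcd}=2(v_bJ_{cd}-J_{bc}v_d+J_{bd}v_c).$$
Since $X_{bcd}$ is parallel and $R_{cd}{}^e{}_av_e=0$, the bottom line of
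(\ref{exterior}) vanishes on~$\Psi$.  By (\ref{two_instances}), this line is
$\cC h-\cR(\mu)$, so $\cL h=0$.

Every $\lambda\in K$ preserves~$V_0$, because (\ref{action}) gives
$\cR(\lambda)(x,y)w=R(x,y)\lambda w$ for $w\in V_0$.  However,
$X_{bcd}v^d=-2J_{bc}$, so at each point some $X_x$ sends $v\in V_0$ to a
non-zero vector tangent to the Hermitian factor.  Thus $X$ is nowhere in
$\Wedge^1\otimes K$ and, by Proposition~\ref{reduction}, there is no non-empty
open set on which $h$ is in the range of~$\cK$.
\end{proof}

Together with \S\ref{no_flat}, Propositions~\ref{exact} and~\ref{not_exact}
prove Theorem~\ref{main_thm}.

\section{Concluding remarks}
\subsection{The irreducible case}
On a non-flat irreducible space, the Ricci tensor is a non-zero multiple of the
metric.  Equations (\ref{trace1}) and (\ref{trace2}) then say directly that
$X_{[ab]e}$ lies both in $H$ and in~$H^\perp$, so $X=0$ by Lemma~\ref{braid}.
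Equation~(\ref{trace1}) is the traced equation of \cite[\S3]{CELM}.  Its
companion (\ref{trace2}) is what takes the place of the eigenvalue theorem
of~\cite[\S4]{CELM}.

\subsection{Curvature homogeneity}
The appearance of (\ref{bianchi}) in~\cite{N1} has a simple explanation.
Deform the metric to $g_{ab}+\epsilon h_{ab}$ and pull back the new curvature
tensor by $\delta_a{}^b-\frac\epsilon2h_a{}^b$, so as to compare curvatures in
orthonormal frames.  By the deformation formula in \cite[\S6.4]{CELM}, the
result is
$$\textstyle R_{abcd}-\frac\epsilon2(\cC h)_{abcd}+{\mathrm{O}}(\epsilon^2)$$
(for deformations of curvature in general, see~\cite{Cap}).  Thus $\cL h=0$
says that, to first order, the curvature at each point changes only by a
rotation.  In this sense Theorem~\ref{main_thm} is an infinitesimal counterpart
of the theorem of Tricerri and Vanhecke~\cite{TV}, with (\ref{bianchi}) playing
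the part of the second Bianchi identity.

\begin{thebibliography}{99}

\bibitem{Besse} A.L. Besse,
{\em Einstein Manifolds}, Springer 1987.

\bibitem{C} E. Calabi,
{\em On compact, Riemannian manifolds with constant curvature I},
Differential Geometry, Proc. Sympos. Pure Math. vol.~III,
Amer. Math. Soc. 1961, pp.~155--180.

\bibitem{Cap} A. \v{C}ap,
{\em A new construction of the Riemannian deformation sequence},
arXiv:2607.26653.

\bibitem{Costanza} E.F. Costanza,
{\em The Killing operator on locally homogeneous spaces},
PhD thesis, University of Adelaide 2023.

\bibitem{CELM} F. Costanza, M.G. Eastwood, T. Leistner, and B.B. McMillan,
{\em A Calabi operator for Riemannian locally symmetric spaces},
arXiv:2112.00841.

\bibitem{CELM2} F. Costanza, M.G. Eastwood, T. Leistner, and B.B. McMillan,
{\em The range of a connection and a Calabi operator for Lorentzian locally
symmetric spaces}, Asian J. Math. {\bf 29} (2025) 171--200.

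\bibitem{GG} J. Gasqui and H. Goldschmidt,
{\em D\'eformations infinit\'esimales des espaces riemanniens localement
sym\'etriques I}, Adv. Math. {\bf 48} (1983) 205--285.

\bibitem{Geroch} R. Geroch,
{\em Limits of spacetimes}, Commun. Math. Phys. {\bf 13} (1969) 180--193.

\bibitem{H} S. Helgason,
{\em Differential Geometry, Lie Groups, and Symmetric Spaces},
Academic Press 1978.

\bibitem{KN} S. Kobayashi and K. Nomizu,
{\em Foundations of Differential Geometry}, vols.~I and~II,
Interscience 1963 and 1969.

\bibitem{Kostant} B. Kostant,
{\em Holonomy and the Lie algebra of infinitesimal motions of a Riemannian
manifold}, Trans. Amer. Math. Soc. {\bf 80} (1955) 528--542.

\bibitem{N1} Y. Nikolayevsky,
{\em Weyl homogeneous manifolds modeled on compact Lie groups},
arXiv:0912.5472.

\bibitem{N2} Y. Nikolayevsky,
{\em Weyl-Schouten Theorem for symmetric spaces}, arXiv:1107.4260.

\bibitem{PR} R. Penrose and W. Rindler,
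{\em Spinors and Space-time}, vol.~1, Cambridge University Press 1984.

\bibitem{TV} F. Tricerri and L. Vanhecke,
{\em Vari\'et\'es riemanniennes dont le tenseur de courbure est celui d'un
espace sym\'etrique riemannien irr\'eductible},
C. R. Acad. Sci. Paris S\'er. I Math. {\bf 302} (1986) 233--235.

\end{thebibliography}
\end{document}
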